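\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Psym}[1]{P^{\mathrm{Sym}}_{\infty,#1}}

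\begin{document}

\title[Sandpile groups of random bipartite graphs]{A short proof of the limit law for sandpile groups of random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $1/p<\alpha\le 1$. Take a random bipartite graph with parts of sizes $n$ and $\lceil\alpha n\rceil$ and a fixed edge probability. For odd $p$, Singhal determined the limiting distribution of the Sylow $p$-subgroup of its sandpile group. We give a short proof of this theorem. The main term of the moments follows from the equidistribution of the row and column sums of a random matrix. All other terms are controlled by one product inequality, obtained by setting aside $O(\sqrt n)$ vertices. With one more uniqueness lemma, the same computation proves the conjecture of Fulman, Kaplan, Singhal and Warnaar for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

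The Laplacian $L$ of a graph $\Gamma$ on $N$ vertices is its adjacency matrix minus its diagonal matrix of degrees. The columns of $L$ lie in the lattice $\Z^N_0$ of vectors with coordinate sum zero, and the quotient $S_\Gamma=\Z_0^N/\im(L)$ is the \emph{sandpile group}. It is finite exactly when $\Gamma$ is connected.

Wood \cite{Wood} proved that for dense Erd\H{o}s--R\'enyi graphs the law of the Sylow $p$-subgroup $(S_\Gamma)_p$ tends to the probability measure
\[
\Psym{p}(G)=\frac{|\{\text{perfect symmetric bilinear pairings }G\times G\to\mathbb{C}^\times\}|}{|G|\,|\Aut(G)|}\prod_{k\ge0}(1-p^{-1-2k})
\]
on finite abelian $p$-groups. M\'esz\'aros \cite{Mes} found the same limit for random regular graphs, except when $p=2$ and the degree is even.

Fix $0<u<1$ and $1/p<\alpha\le1$, and put $m=\lceil\alpha n\rceil$. Let $\Gamma_n$ be the random subgraph of $K_{n,m}$ that keeps each edge independently with probability $u$. Our main purpose is to give a short proof of the following theorem of Singhal \cite[Theorem 1.4]{Sin}.

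\begin{theorem}\label{thm:odd}
If $p$ is odd, then every finite abelian $p$-group $G$ satisfies
\[
\lim_{n\to\infty}\PP[(S_{\Gamma_n})_p\cong G]=\Psym{p}(G).
\]
\end{theorem}

We also settle the remaining case of \cite[Conjecture 1.3]{FKSW}, which is left open in \cite{Sin}.

\begin{theorem}\label{thm:two}
If $p=2$, then every finite abelian $2$-group $G$ satisfies
\[
\lim_{n\to\infty}\PP[(S_{\Gamma_n})_2\cong G]=\tfrac12|G/2G|\,\Psym{2}(G).
\]
\end{theorem}

\subsection{Random matrix model}

Fix $0<\epsilon<1$. A random $p$-adic integer is \emph{$\epsilon$-balanced} if it lies in each residue class modulo $p$ with probability at most $1-\epsilon$. Let $A=(a_{ij})$ be an $n\times m$ matrix with independent $\epsilon$-balanced entries, which need not be identically distributed. Write $d_i=\sum_j a_{ij}$ and $d'_j=\sum_i a_{ij}$, and set
\[
L_n=\begin{bmatrix}-\Diag(d_i)&A\\A^T&-\Diag(d'_j)\end{bmatrix},
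\qquad S_n=(\Z_0^{n+m}\otimes\Z_p)/\im(L_n).
\]

\begin{theorem}\label{thm:matrix}
Let $1/p<\alpha\le 1$. For every finite abelian $p$-group $G$,
\[
\lim_{n\to\infty}\PP[S_n\cong G]=
\begin{cases}
\Psym{p}(G)&\text{if $p$ is odd},\\
\frac12|G/2G|\,\Psym{2}(G)&\text{if $p=2$}.
\end{cases}
\]
\end{theorem}

Both limits are probability measures on finite groups (see Theorems \ref{thm:CKLPW} and \ref{thm:FKSW}). Hence the convergence holds in total variation, and $S_n$ is finite with probability tending to $1$. For Bernoulli entries we have $S_n=S_{\Gamma_n}\otimes\Z_p$, so Theorems \ref{thm:odd} and \ref{thm:two} follow.

We also recover the rank theorems of \cite{Sin}. Write $\rank S=\dim_{\F_p}S/pS$ and $(x;t)_r=\prod_{0\le k<r}(1-xt^k)$.

\begin{corollary}
For $r\ge0$, the probability that $\rank S_n=r$ tends to
\[
\frac{p^{-\binom{r+1}2}}{(-p^{-1};p^{-1})_\infty\,(p^{-1};p^{-1})_r}\quad\text{if $p$ is odd},
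\qquad
\frac{2^{-\binom r2}}{(-1;2^{-1})_\infty\,(2^{-1};2^{-1})_r}\quad\text{if $p=2$}.
\]
\end{corollary}

\begin{proof}
For every $p$, the first expression is the $\Psym{p}$-measure of the groups of rank $r$ \cite[Corollary 9.4]{Wood}. Multiplying it by $2^{r-1}$ at $p=2$ gives the second.
\end{proof}

\subsection{Previous results}

Koplewitz \cite{Kop} discovered the threshold $\alpha=1/p$, at and below which the expected rank is unbounded. Directed bipartite graphs were studied by Bhargava, DePascale and Koenig \cite{BDK} and by Singhal \cite{SinDir}.

The closest work is \cite{Sin}, which adapts Wood's moment method \cite{Wood}. We use none of its results, but we keep several of its ideas. These are the truncation on the number of degrees divisible by $p$, the indexing of the main terms by cosets, and the use of a unit degree to determine the value at a vertex. The algebraic count in Step 3 of Section \ref{sec:main} is a shortened form of \cite[Proposition 4.1(2)]{Sin}, and Lemma \ref{lem:parity} is \cite[Proposition 7.2]{Sin} with a different proof.

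The simplification lies in the estimates. In \cite{Sin}, maps to $G$ are sorted by depth, and characters are sorted using three notions of robustness. This yields a Fourier estimate for arbitrary pairs of codes, jointly with the degree vector, which is then used in both the main term and the error terms. We need no such estimate, for two reasons.
\begin{enumerate}
\item In the main term, the equations involve only the row and column sums of a bounded number of blocks of $A$. These sums are equidistributed, by a lemma in which $G$ plays no part.
\item In the error term we can afford to lose a factor $e^{o(n)}$. We therefore sacrifice $O(\sqrt n)$ row equations and use the entries of those rows to test the column equations. The bound then factors over the vertices.
\end{enumerate}
For uniform $0$--$1$ entries, equidistribution of row and column sums appears in work of Ferber, Hardiman and Krivelevich \cite[Section 2]{FHK}. Separating frequent values from rare ones is a crude form of Wood's notion of depth. Jung, Lee and Yu \cite{JLY} gave a different approach without codes for the classical matrix models and for Erd\H{o}s--R\'enyi graphs.

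\section{Strategy}

Apart from the rank formula just quoted, the odd case uses two results from the literature. The same two are used in \cite{Sin}.

\begin{theorem}[{\cite[Theorem 11]{CKLPW}}]\label{thm:CKLPW}
If $U$ has law $\Psym{p}$, then $\E|\Sur(U,G)|=|\Lambda^2G|$ for every finite abelian $p$-group $G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.3]{Wood}}]\label{thm:Wood}
Let $U_n$ and $U$ be random finitely generated $\Z_p$-modules. Suppose that
\[
\lim_{n\to\infty}\E|\Sur(U_n,G)|=\E|\Sur(U,G)|\le|\Lambda^2G|
\]
for all finite abelian $p$-groups $G$. Then $\PP[U_n\cong G]\to\PP[U\cong G]$ for all such $G$.
\end{theorem}

Wood states the conclusion for $U_n/qU_n$ and $U/qU$. The form above follows by taking $q$ to be a power of $p$ larger than the exponent of $G$.

\subsection{Good subset of matrices}

The moments of $S_n$ can diverge \cite[Section 8]{Sin}, so we truncate. Fix $\beta$ with $1/p<\beta<\alpha$, and let $\EE$ be the event
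\[
|\{i\in[n]:p\mid d_i\}|\le\beta n .
\]
Put $M(G)=|G/2G|\,|\Lambda^2G|$. For odd $p$ this is just $|\Lambda^2G|$.

\begin{proposition}\label{prop:moments}
For every prime $p$ and every finite abelian $p$-group $G$,
\[
\lim_{n\to\infty}\E\big[\one_\EE\,|\Sur(S_n,G)|\big]=M(G).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:matrix} for odd $p$, assuming Proposition \ref{prop:moments}]
The case $G=0$ gives $\PP[\EE]\to1$. Thus the moments of $S_n$ conditioned on $\EE$ tend to $|\Lambda^2G|$. By Theorems \ref{thm:CKLPW} and \ref{thm:Wood}, its conditional law tends to $\Psym{p}$. Removing the conditioning changes each probability by $o(1)$.
\end{proof}

\subsection{Decomposing the expectation}

Fix $G$. From now on, asymptotic notation refers to $n\to\infty$ with $p,\alpha,\beta,\epsilon,G$ fixed, and it is uniform in all other data.

Call a pair $(x,y)\in G^n\times G^m$ \emph{harmonic} if it satisfies the row and column equations
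\begin{align}
\sum_j a_{ij}(y_j-x_i)&=0\qquad(i\in[n]),\label{eq:row}\\
\sum_i a_{ij}(x_i-y_j)&=0\qquad(j\in[m]).\label{eq:col}
\end{align}
Harmonic pairs correspond to homomorphisms from $\Coker(L_n)\cong S_n\oplus\Z_p$ to $G$. Writing $P(x,y)$ for the probability that $(x,y)$ is harmonic and $\EE$ holds, we obtain
\begin{equation}\label{eq:decomp}
|G|\;\E\big[\one_\EE\,|\Hom(S_n,G)|\big]=\sum_{(x,y)}P(x,y).
\end{equation}

\begin{definition}
Let $\ell=\lceil\sqrt n\rceil$. A value is \emph{frequent} in a sequence if it occurs at least $\ell$ times. Let $T$ be a coset of a subgroup of $G$. The pair $(x,y)$ is \emph{full on $T$} if all its coordinates lie in $T$ and every element of $T$ is frequent in both $x$ and $y$. It is \emph{full} if it is full on some coset.
\end{definition}

\begin{proposition}\label{prop:main}
If $(x,y)$ is full on a coset of $H\le G$, then
\[
P(x,y)=(1+o(1))\,M(H)\,|H|^{1-n-m}.
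\]
\end{proposition}

\begin{proposition}\label{prop:error}
The sum of $P(x,y)$ over the pairs that are not full tends to $0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:moments}, assuming Propositions \ref{prop:main} and \ref{prop:error}]
By the law of large numbers, $(1-o(1))|T|^{n+m}$ pairs are full on a given coset $T$. Each subgroup $H$ has $|G|/|H|$ cosets, so \eqref{eq:decomp} gives
\[
\E\big[\one_\EE\,|\Hom(S_n,G)|\big]\longrightarrow\sum_{H\le G}M(H).
\]
Now use $|\Hom(S_n,G)|=\sum_{H\le G}|\Sur(S_n,H)|$ and induction on $|G|$.
\end{proof}

\section{Computing moments}

We use two elementary lemmas, both proved in Section \ref{sec:lemmas}. Lemma \ref{lem:sum} concerns a single random sum, and Lemma \ref{lem:margins} concerns the row and column sums of a random matrix.

\subsection{Main term}\label{sec:main}

\begin{proof}[Proof of Proposition \ref{prop:main}]
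The equations are invariant under translation, so we may assume that $(x,y)$ is full on $H$ itself.

\smallskip
\emph{Step 1: removing $\EE$.} The entries $a_{ij}$ with $x_i=y_j$ do not occur in \eqref{eq:row} or \eqref{eq:col}, and each row has at least $\ell$ of them. Condition on all the other entries. This decides whether $(x,y)$ is harmonic. The $d_i$ remain independent, and by Lemma \ref{lem:sum}(3) each is divisible by $p$ with probability $1/p+o(1)$. Since $\beta>1/p$, Chebyshev's inequality shows that $\EE$ has conditional probability $1-o(1)$. It therefore suffices to estimate the probability that $(x,y)$ is harmonic.

\smallskip
\emph{Step 2: passing to uniform entries.} Cut $A$ into the $|H|^2$ independent blocks
\[
\{i:x_i=g\}\times\{j:y_j=h\}\qquad(g,h\in H).
\]
Their side lengths lie between $\ell$ and $n$. The equations depend only on the row and column sums of these blocks modulo $q=p|G|$. By Lemma \ref{lem:margins}, making the entries uniform modulo $q$ changes the probability of each outcome of these sums by a factor $1+o(1)$. So we may assume that $A$ is uniform modulo $q$.

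\smallskip
\emph{Step 3: the uniform case.} The left sides of \eqref{eq:row} and \eqref{eq:col} define a homomorphism $\Phi:(\Z/q\Z)^{n\times m}\to H^{n+m}$. We have
\[
\PP[\Phi(A)=0]=1/|\im\Phi|=N/|H|^{n+m},
\]
where $N$ is the number of characters of $H^{n+m}$ that vanish on $\im\Phi$. We must show that $N=|H|M(H)$.

Testing on matrix units, we see that $N$ counts the families $b_i,c_j\in\Hom(H,\Q/\Z)$ with
\[
b_i(x_i-y_j)=c_j(x_i-y_j)\qquad\text{for all }i,j.
\]
Since $y$ takes every value in $H$, the character $b_i$ depends only on $x_i$, say $b_i=b(x_i,\cdot)$. Since $x$ takes every value, we then have $c_j(z)=b(y_j+z,z)$ for all $z\in H$. Thus $N$ counts the functions $b:H\times H\to\Q/\Z$ such that
\begin{equation}\label{eq:additive}
z\mapsto b(h,z)\quad\text{and}\quad z\mapsto b(h+z,z)\quad\text{are additive for every }h\in H.
\end{equation}
These functions form a group containing $(h,z)\mapsto\chi(z)$ for every character $\chi$. So $N$ is $|H|$ times the number of those with $b(0,\cdot)=0$.

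For such a $b$, apply the second condition in \eqref{eq:additive} with $h=g-z$ to the sum $z+(-g)$. This gives
\[
0=b(0,z-g)=b(g,z)+b(-z,-g),
\]
that is, $b(g,z)=b(-z,g)$. Hence $b$ is additive in $g$ as well, and $b(g,z)=-b(z,g)$. Conversely, every skew-symmetric biadditive $b$ satisfies \eqref{eq:additive}, because $z\mapsto b(z,z)$ is then additive.

Finally, write the Gram matrix of such a form with respect to a cyclic decomposition of $H$. There are $|\Lambda^2H|$ choices for the entries above the diagonal. The diagonal entries must be killed by $2$, which leaves $|H/2H|$ choices for them. So there are $M(H)$ forms, as required.
\end{proof}

\subsection{Error term}

\begin{proof}[Proof of Proposition \ref{prop:error}]
Given $(x,y)$, let $X$ and $Y$ be the sets of frequent values of $x$ and $y$. They are nonempty for large $n$. Let $I\subseteq[n]$ consist of the first $\ell$ occurrences of each value of $x$, taking all occurrences of a value that is not frequent. Define $J\subseteq[m]$ from $y$ in the same way. Then $|I|,|J|\le|G|\ell$, and $x_i\in X$ for $i\notin I$, and $y_j\in Y$ for $j\notin J$.

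The data $(I,x|_I,J,y|_J)$ determine the values and the frequent values of $x$ and of $y$, and hence whether the pair is full. There are at most $(n|G|+1)^{2|G|\ell}=e^{o(n)}$ possible data. Fix data coming from a pair that is not full. Let $\BB$ be the set of pairs that extend these data by arbitrary $x_i\in X$ $(i\notin I)$ and $y_j\in Y$ $(j\notin J)$. It is enough to prove that
\[
P(\BB):=\sum_{(x,y)\in\BB}P(x,y)\le e^{-cn+o(n)}
\]
for some $c>0$ independent of the data.

Put $\lambda=|X|/|Y|$ and $w=\min(1,\lambda^{-1})$. Give row $i$ the weight $w_i=w$ if $p\mid d_i$, and $w_i=1$ otherwise. On $\EE$ we have $1\le w^{-\beta n}\prod_{i\notin I}w_i$. Now reveal the rows outside $I$. This decides $w_i$ and the $i$th row equation for each $i\notin I$. The $j$th column equation then prescribes the value of $\sum_{i\in I}a_{ij}(x_i-y_j)$, and these sums are independent for different $j$. Discarding the equations indexed by $I$ and $J$, we get
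\[
P(x,y)\le w^{-\beta n}
\prod_{i\notin I}\E\Big[w_i\one\Big\{\sum_ja_{ij}(y_j-x_i)=0\Big\}\Big]
\prod_{j\notin J}\max_{t\in G}\PP\Big[\sum_{i\in I}a_{ij}(x_i-y_j)=t\Big].
\]
Each $x_i$ with $i\notin I$ occurs in only one factor. Summing over $x$ and then over $y$ gives
\begin{equation}\label{eq:product}
P(\BB)\le w^{-\beta n}R^{\,n-|I|}C^{\,m-|J|},
\end{equation}
where, with $y$ ranging over the second components of pairs in $\BB$,
\begin{align*}
R&=\max_{i,y}\sum_{g\in X}\E\Big[w_i\one\Big\{\sum_ja_{ij}(y_j-g)=0\Big\}\Big],\\
C&=\max_j\sum_{h\in Y}\max_{t\in G}\PP\Big[\sum_{i\in I}a_{ij}(x_i-h)=t\Big].
\end{align*}
The sequences $(y_j-g)_{j\in[m]}$ and $(x_i-h)_{i\in I}$ have frequent values $Y-g$ and $X-h$. So Lemma \ref{lem:sum}(1) gives
\begin{equation}\label{eq:RC}
R\le\lambda+o(1),\qquad C\le\lambda^{-1}+o(1).
\end{equation}
We improve these bounds in two cases.

\smallskip
\emph{Case 1: $\lambda\le1$.} Here $w=1$. Consider the following two statements, which depend only on the fixed data.
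\begin{itemize}
\item For every $g\in X$, the set $Y-g$ is a subgroup containing all $y_j-g$.
\item For every $h\in Y$, the set $X-h$ is a subgroup containing all $x_i-h$.
\end{itemize}
If both held, then $X\subseteq Y\subseteq X$, since subgroups contain $0$, and the pair would be full on $X$. So one of them fails, and Lemma \ref{lem:sum}(2) lowers one of the bounds in \eqref{eq:RC} by $\epsilon/|G|^2$. As $\lambda^{\pm1}\le|G|$, that bound gains a factor $1-\epsilon/|G|^3$. Using $n\ge m$ and $|I|,|J|=o(n)$ in \eqref{eq:product}, we find
\[
P(\BB)\le\lambda^{n-m}\big(1-\epsilon/|G|^3\big)^{m}e^{o(n)}\le\big(1-\epsilon/|G|^3\big)^{\alpha n}e^{o(n)}.
\]

\smallskip
\emph{Case 2: $\lambda>1$.} Here $w=\lambda^{-1}$, and we claim that $R\le1+o(1)$. If $p\nmid d_i$, the equation $d_ig=\sum_ja_{ij}y_j$ has only one solution $g\in G$. So the event $p\nmid d_i$ contributes at most $\PP[p\nmid d_i]=1-1/p+o(1)$ to the sum defining $R$.

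For the event $p\mid d_i$, apply Lemma \ref{lem:sum}(1) to the sequence $(y_j-g,1)$ in $G\times\Z/p\Z$. Its frequent values generate a subgroup that maps onto $\Z/p\Z$ with at least $|Y|$ elements in the fiber over $1$. This subgroup has order at least $p|Y|$, so
\[
\PP\Big[\sum_ja_{ij}(y_j-g)=0,\ p\mid d_i\Big]\le\frac1{p|Y|}+o(1).
\]
Hence this event contributes at most $w|X|/(p|Y|)+o(1)=1/p+o(1)$, which proves the claim. Since $\lambda\ge1+1/|G|$ and $\beta<\alpha$, inequality \eqref{eq:product} yields
\[
P(\BB)\le\lambda^{\beta n-m}e^{o(n)}\le\big(1+1/|G|\big)^{-(\alpha-\beta)n}e^{o(n)}.\qedhere
\]
\end{proof}

Together with Section \ref{sec:lemmas}, this proves Theorem \ref{thm:odd}. The next section is needed only for $p=2$.

\section{Parity of the $2$-rank}\label{sec:two}

Let $p=2$. The moments $M(G)$ no longer determine a distribution, so we condition on the parity of the rank. We quote the moments of the two conditional limits. The odd case is due to M\'esz\'aros \cite[Section 8]{Mes}.

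\begin{theorem}[{\cite[Theorem 1.10, with $k=1$]{FKSW}}]\label{thm:FKSW}
For $\tau\in\{0,1\}$, put $\nu_\tau(B)=|B/2B|\,\Psym{2}(B)$ if $\rank B\equiv\tau\pmod2$, and $\nu_\tau(B)=0$ otherwise. Then $\nu_\tau$ is a probability measure on finite abelian $2$-groups, and $\sum_B\nu_\tau(B)|\Sur(B,G)|=M(G)$ for every finite abelian $2$-group $G$.
\end{theorem}

The next proof is the standard characteristic vector argument for symmetric forms.

\begin{lemma}\label{lem:parity}
We have $\rank S_n\equiv n+m-1+\sum_{i,j}a_{ij}\pmod 2$.
\end{lemma}

\begin{proof}
Modulo $2$, the matrix $L_n$ defines the symmetric form
\[
(x,y)\cdot(x',y')=\sum_{i,j}a_{ij}(x_i+y_j)(x'_i+y'_j)
\]
on $\F_2^{n+m}$. Let $V$ be the quotient by its radical, so that $\rank S_n=n+m-1-\dim V$. Let $\omega\in V$ be the class of the vector with all $x_i=1$ and all $y_j=0$. Then $v\cdot v=v\cdot\omega$ for all $v$, and $\omega\cdot\omega=\sum a_{ij}$.

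The form is thus alternating on $\omega^\perp$, and a nondegenerate alternating space has even dimension. If $\omega\cdot\omega=1$, then $\omega^\perp$ is nondegenerate of dimension $\dim V-1$. If $\omega\cdot\omega=0$, then $\omega^\perp/\langle\omega\rangle$ is nondegenerate of dimension $\dim V$ or $\dim V-2$. In both cases $\dim V\equiv\omega\cdot\omega\pmod2$.
\end{proof}

M\'esz\'aros \cite[Section 8]{Mes} showed that odd rank restores uniqueness in the moment problem. We give an argument for either parity. The use of entire functions in such problems goes back to Heath-Brown \cite{HB} and Wood \cite{Wood}.

\begin{lemma}\label{lem:unique}
Let $U_n$ and $U$ be random finitely generated $\Z_2$-modules whose ranks are all congruent to a fixed $\tau$ modulo $2$. Suppose that $\lim_n\E|\Sur(U_n,G)|=\E|\Sur(U,G)|=M(G)$ for all finite abelian $2$-groups $G$. Then $\PP[U_n\cong G]\to\PP[U\cong G]$ for all such $G$.
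\end{lemma}

\begin{proof}
As in Theorem \ref{thm:Wood}, it suffices to treat $U_n/qU_n$ and $U/qU$ for a fixed power $q\ge2$ of $2$. So assume that all groups, including the targets $G$, are killed by $q$. Let $\nu$ be a pointwise limit of the laws of $U_n$ along a subsequence, and put $\delta(B)=\nu(B)-\PP[U\cong B]$. By a diagonal argument, it is enough to show that $\delta=0$.

We have $|B|\,|\Hom(B,G)|=|\Hom(B,G\times\Z/q\Z)|$. Hence groups of order greater than $N$ contribute $O(1/N)$ to $\E|\Hom(U_n,G)|$, uniformly for large $n$. It follows that $\nu$ has the same Hom-moments as $U$, namely $\sum_{G'\le G}M(G')$.

Fix a group $H$ killed by $q/2$, of rank $k_0$. For $k\ge k_0$, let $G_k$ be the group of rank $k$ with $2G_k\cong H$. Comparing cyclic factors gives $|\Hom(B,G_k)|=2^{k\rank B}|\Hom(2B,H)|$. Therefore
\[
f(z)=\sum_B\delta(B)\,|\Hom(2B,H)|\,z^{\rank B}
\]
is entire and vanishes at $2^k$ for all $k\ge k_0$. It also vanishes at $-2^k$, because all its exponents have the same parity. Moreover, as $k\to\infty$,
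\[
\max_{|z|=2^k}|f(z)|\le2\sum_{G'\le G_k}M(G')\le2^{3k^2/4+O(k)}.
\]
For the last bound, note that $M(G')\le M(G_k)=2^{k(k+1)/2}|\Lambda^2H|$. Also, each $G'$ is generated by a subspace of $G_k[2]\cong\F_2^k$ together with at most $k_0$ further elements. There are at most $\sum_d\binom kd2^{d(k-d)}\le2^{k^2/4+k}$ subspaces, and $|G_k|^{k_0}=2^{O(k)}$.

If $f$ were not identically zero, Jensen's formula would give
\[
\log_2\max_{|z|=2^k}|f(z)|\ge2\sum_{j=k_0}^k(k-j)-O(1)=k^2-O(k),
\]
a contradiction. So for every $r$ and every $H$ killed by $q/2$, the finite sum
\[
\sum_{\rank B=r}\delta(B)\,|\Hom(2B,H)|
\]
is zero. By induction on $|H|$, the same holds with $\Sur$ in place of $\Hom$. Suppose $\delta(B_0)\ne0$ for some $B_0$ of rank $r$, and choose such a $B_0$ of maximal order. Take $H=2B_0$. A group $B$ is determined by its rank and by $2B$, so the term $B=B_0$ is the only nonzero one in the sum with $\Sur$. This is a contradiction.
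\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix} for $p=2$]
Let $\EE_\tau$ be the event that $\EE$ holds and $\rank S_n\equiv\tau\pmod2$. Under the conditioning in Step 1 of Section \ref{sec:main}, the sum $\sum a_{ij}$ is even with probability $1/2+o(1)$, by Lemma \ref{lem:sum}(3). By Lemma \ref{lem:parity}, the event $\EE_\tau$ therefore has conditional probability $1/2+o(1)$.

So replacing $\EE$ by $\EE_\tau$ multiplies the estimate in Proposition \ref{prop:main} by $1/2$. Proposition \ref{prop:error} remains true, since $\EE_\tau\subseteq\EE$. The proof of Proposition \ref{prop:moments} now gives
\[
\E\big[\one_{\EE_\tau}|\Sur(S_n,G)|\big]\longrightarrow\tfrac12M(G).
\]
In particular $\PP[\EE_\tau]\to1/2$, and the moments of $S_n$ conditioned on $\EE_\tau$ tend to $M(G)$. By Theorem \ref{thm:FKSW} and Lemma \ref{lem:unique}, the conditional law tends to $\nu_\tau$. Hence the law of $S_n$ tends to $\frac12(\nu_0+\nu_1)$.
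\end{proof}

\section{Lemmas}\label{sec:lemmas}

For each power $q$ of $p$ there is a constant $\theta=\theta(q,\epsilon)\in(0,1)$ such that
\begin{equation}\label{eq:theta}
|\E\,\xi^a|\le\theta
\end{equation}
whenever $a$ is $\epsilon$-balanced and $\xi\ne1$ is a $q$th root of unity (compare \cite[Lemma 4.2]{Wood}). Indeed, $\xi^a$ determines $a$ modulo $p$, so it is not constant and $|\E\,\xi^a|<1$. The bound is uniform because the $\epsilon$-balanced laws on $\Z/q\Z$ form a compact set.

\subsection{One random sum}

\begin{lemma}\label{lem:sum}
Fix a finite abelian $p$-group $K$. Let $(z_k)$ be a finite sequence in $K$ whose set $W$ of frequent values is nonempty. Let $\Sigma=\sum_ka_kz_k$, where the $a_k$ are independent and $\epsilon$-balanced, and let $t\in K$.
\begin{enumerate}
\item We have $\PP[\Sigma=t]\le1/|\langle W\rangle|+o(1)\le1/|W|+o(1)$.
\item Unless $W$ is a subgroup containing every $z_k$, we have
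\[
\PP[\Sigma=t]\le1/|W|-\epsilon/|K|^2+o(1).
\]
\item A sum of at least $\ell$ independent $\epsilon$-balanced variables lies in each class modulo $p$ with probability $1/p+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\langle W\rangle$, and write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ collects the terms with $z_k\in H$. A nontrivial character $\chi:H\to\mathbb{C}^\times$ is nontrivial on some frequent value, so $|\E\,\chi(\Sigma')|\le\theta^\ell$ by \eqref{eq:theta}. By Fourier inversion, $\Sigma'$ takes each value in $H$ with probability within $\theta^\ell$ of $1/|H|$. The case $K=\Z/p\Z$, $z_k=1$ is (3). In general, independence gives
\[
\PP[\Sigma=t]\le\big(1/|H|+\theta^\ell\big)\,\PP[\Sigma''\in t+H],
\]
which proves (1).

If $W\ne H$, then $1/|H|\le1/(|W|+1)\le1/|W|-1/|K|^2$, and (2) follows. Suppose instead that $W=H$ and some $z_k\notin H$. Given the other coefficients, the event $\Sigma''\in t+H$ confines $a_k$ to one class modulo $p$. So this event has probability at most $1-\epsilon$, and (2) follows again.
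\end{proof}

\subsection{Row and column sums}

\begin{lemma}\label{lem:margins}
Fix a power $q>1$ of $p$. Consider an $r\times s$ matrix $(a_{ij})$ with independent $\epsilon$-balanced entries, where $\ell\le r,s\le n$. Let $\rho\in(\Z/q\Z)^r$ and $\kappa\in(\Z/q\Z)^s$. The probability that its row sums are $\rho$ and its column sums are $\kappa$ modulo $q$ is $(1+o(1))q^{1-r-s}$ if $\sum_i\rho_i=\sum_j\kappa_j$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
The condition on the totals is clearly necessary, so assume that it holds. Let $\zeta$ be a primitive $q$th root of unity. By Fourier inversion, the probability equals
\[
q^{-r-s}\sum_{\varphi\in(\Z/q\Z)^r}\ \sum_{\psi\in(\Z/q\Z)^s}\zeta^{\psi\cdot\kappa-\varphi\cdot\rho}\prod_{i,j}\E\,\zeta^{(\varphi_i-\psi_j)a_{ij}}.
\]
Let $N$ be the number of pairs $(i,j)$ with $\varphi_i\ne\psi_j$. By \eqref{eq:theta}, the term indexed by $(\varphi,\psi)$ has modulus at most $\theta^N$. Exactly $q$ terms have $N=0$, and each of them equals $1$.

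Suppose $N>0$. Some index $i$ lies in at most $N/r\le N/\ell$ of these $N$ pairs. So $\psi$ is constant outside a set of at most $N/\ell$ coordinates, and by symmetry the same holds for $\varphi$. Hence at most $q^2(qn)^{2N/\ell}$ terms have a given value of $N$. Also $N\ge\ell$, since otherwise $\varphi$ and $\psi$ would both be constant, forcing $N=rs\ge\ell$. The terms with $N>0$ thus have total modulus at most
\[
q^2\sum_{N\ge\ell}\big(\theta\,(qn)^{2/\ell}\big)^N.
\]
This is $o(1)$, because $(qn)^{2/\ell}\to1$ and $\theta<1$.
\end{proof}

\end{document}
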